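\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\Pa}{{\cal P}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent{\em #1}.~~}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large The Sum over Physical Paths\\ for a Particle in an Arbitrary Gauge Field}\\[4ex]
Abstract
\end{center}

A relativistic particle in a gauge field may be described by a generalized Schr\"odinger equation in a proper-time parameter. Vatsya obtained this equation formally, for non-Abelian fields on Minkowski space, from a sum over the physical paths, those whose phase-factor leaves a vector fixed. Here such a sum is defined exactly and its limit is determined, on a manifold of any dimension $d$ and any signature carrying any smooth unitary gauge field. The physical paths of $N$ steps are counted with a positive weight. The count is shown to equal a field-independent background plus Feynman's sum and its conjugate, with an error of order $2^{-dN/2}$. Feynman's sum is then shown to converge, in real time, to the solution of the generalized Schr\"odinger equation whenever the Klein-Gordon operator is essentially self-adjoint. No bounds on the curvature or the field are needed for this. The steps are cut off in length, and the infinite-volume limit is taken last. The self-adjointness condition is verified on Minkowski space for all fields with bounded electric part and charge density. An explicit field shows that the sum without cut-offs can diverge.

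\sect{1. Introduction}

The association of a group element with each curve in space-time goes back to Weyl and London [1]. Feynman [2] based quantum mechanics on a sum of such phase-factors over all paths. For a relativistic particle the paths carry an additional parameter $\tau$, and the sum is expected to satisfy the equation of Fock and St\"uckelberg [3],
\[
 i\frac{\partial\psi}{\partial\tau}=H\psi ,\qquad
 H=\frac1{2m}\Big(-\Pi_\mu\Pi^\mu+m^2-\frac R6\Big)+W . \tag{1}
\]
Here $\Pi_\mu=i\nabla_\mu$, where $\nabla_\mu=\partial_\mu-i\phi_\mu$ is the covariant derivative, $R$ is the scalar curvature, and $W$ is an optional Hermitian potential.

Vatsya [4] proposed that only the physical paths contribute, a path being physical when its phase-factor has a fixed vector. He deduced (1), with $R=W=0$, for a non-Abelian field on Minkowski space, and later extended the scheme to curved spaces [5]. Two steps of the deduction are formal. The restricted sum is not evaluated, but is replaced by the sum over all paths with a periodicity condition in $\tau$. Also, the equation is read off from the expansion of one short step, without a proof that the product of many steps converges.

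The second point is the convergence problem for real-time path integrals. In Euclidean space with a scalar potential, Nelson [6] solved it by the Trotter formula, for which essential self-adjointness suffices. Fujiwara [7] obtained stronger convergence for potentials of at most quadratic growth. Abelian magnetic fields were treated by Yajima [8] and by Ichinose [9], under growth or decay conditions on all derivatives of the field. In curved space the short-time amplitude is due to DeWitt [10]. After work of Miyanishi [11] on symmetric spaces, Fukushima [12] proved convergence for a scalar potential on any compact Riemannian manifold; this is the result closest to the present one. Other constructions cover compact Lie groups [13] and the Heisenberg group [14], and ref.~[13] describes the case of a general Riemannian manifold as essentially open. The results of ref.~[15], which include vector bundles, concern imaginary time. None of these theorems covers the Lorentzian, non-Abelian situation of ref.~[4].

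In the present article both steps are carried out, for any smooth metric and any smooth unitary gauge field. Theorem 1 evaluates the sum over the physical paths in terms of Feynman's sum. Theorem 2 proves the convergence of Feynman's sum under the sole assumption that $H$ is essentially self-adjoint. It thus extends the range of Nelson's result to curved metrics and gauge fields. It appears to be new also for non-compact Riemannian manifolds, and for magnetic fields of unrestricted growth.

The division of a convergence proof into consistency and stability is standard [9,12,16]. So is the formal Fourier relation between a propagator and the number of paths of given action (see e.g., ref.~[17]). The new ingredients are two estimates, valid on any compact set. The norm of a step of duration $\epsilon$ is at most $1+o(\epsilon)$, where the usual bound is $1+O(\epsilon)$. The norm is also bounded uniformly over all tensor powers of the phase-factor. These estimates are proved in Sec.~2. The physical paths are counted in Sec.~3, and the equation of motion is obtained in Sec.~4.

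\sect{2. The Short-Time Amplitude}

Let $\M$ be a connected $d$-dimensional manifold with a non-degenerate metric $g$, and let $s$ be the number of positive minus the number of negative eigenvalues of $g$. The non-relativistic case corresponds to a negative definite $g$. The gauge field is a unitary connection $\nabla$ on a Hermitian vector bundle of rank $n$, with field strength $f_{\mu\nu}=i[\nabla_\mu,\nabla_\nu]$. The metric, the connection and $W$ are smooth. Write $\Box=-\Pi_\mu\Pi^\mu$, and $dx$ for the metric volume. Smooth sections of compact support are called test sections; $H$ is symmetric on them.

{\bf 2.1 Phase-factors.} Choose an open neighbourhood of the zero section of $T\M$, invariant under reversal of geodesic segments, on which $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism onto its image ${\cal N}$. For $y=\exp_xv$, let $\sigma(x,y)=\frac12g(v,v)$, and let $\Delta(x,y)>0$ be the Van Vleck determinant. Both are smooth and symmetric on ${\cal N}$, and [10]
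\[
 d_x\sigma=-g(v,\cdot),\qquad dv=\Delta\,dy,\qquad
 \Delta=1+\tfrac16R_{\mu\nu}v^\mu v^\nu+O(|v|^3). \tag{2}
\]

The phase-factor of a path $\rho=x(\tau)$ is
\[
 V(\rho)=\exp\Big(-\frac{im}2\int(\dot x_\mu\dot x^\mu+1)\,d\tau\Big)\,
 {\rm Exp}\Big(i\int(\phi_\mu\dot x^\mu-W)\,d\tau\Big), \tag{3}
\]
where Exp is path-ordered. For $W=0$ this is the element $V'$ of ref.~[4]. For the geodesic from $y$ to $x$ traversed in time $\epsilon$, it has the form
\[
 V_\epsilon(x,y)=e^{-i\sigma(x,y)/h}\,U_\epsilon(x,y),\qquad h=\epsilon/m . \tag{4}
\]
The factor $U_\epsilon$ is unitary, and smooth in $(\epsilon,x,y)$ down to $\epsilon=0$. Further, $U_0$ is parallel transport, and $U_\epsilon(x,x)=e^{-i\epsilon(m/2+W(x))}$.

Distant points need not be joined by a unique geodesic, so the steps are cut off, as in refs.~[11,12]. Let $r(x,y)$ be the distance in an auxiliary Riemannian metric. Fix any smooth symmetric function $\chi$, properly supported in ${\cal N}$, such that
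\[
 0\le\chi(x,y)<1\ \ (x\ne y),\qquad \chi=1+O(r^3)\ \ \mbox{near the diagonal}. \tag{5}
\]
For example, an ordinary cut-off may be multiplied by $e^{-q^2}$, where $q\ge0$ is smooth, symmetric and zero only on the diagonal. The choice is independent of the gauge field. Unlike the cut-off of ref.~[12], $\chi$ has a strict maximum on the diagonal, which will be essential.

With $a=\chi\Delta^{1/2}$, one step is the operator
\[
 E_\epsilon\psi(x)=\frac{e^{i\pi s/4}}{(2\pi h)^{d/2}}\int a(x,y)V_\epsilon(x,y)\psi(y)\,dy . \tag{6}
\]
Let $\Pa$ be a partition of $[0,\tau]$ into intervals of lengths $\epsilon_1,\dots,\epsilon_N$, the largest being $|\Pa|$. Feynman's sum over the geodesic polygons with vertices in a set $K$ is
\[
 F=F(K,\Pa)=1_KE_{\epsilon_N}1_K\cdots1_KE_{\epsilon_1}1_K . \tag{7}
\]
For compact $K$ it is an absolutely convergent integral.

\stm{Lemma 1} For each test section $\psi$, in the $L^2$-norm,
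\[
 E_\epsilon\psi=\psi-i\epsilon H\psi+O(\epsilon^2),\qquad
 E_\epsilon^*\psi=\psi+i\epsilon H\psi+O(\epsilon^2). \tag{8}
\]

\stm{Proof} Substitute $y=\exp_xv$ in (6). The integrand becomes $e^{-ig(v,v)/2h}b_\epsilon(x,v)\,dv$, where $b_\epsilon=\chi\Delta^{-1/2}U_\epsilon\psi(y)$ is smooth with fixed compact support in $(x,v)$. The stationary phase expansion for a quadratic phase [18, Ch.~3] gives, uniformly in $x$,
\[
 E_\epsilon\psi(x)=b_\epsilon(x,0)-\frac{ih}2g^{\mu\nu}
 \frac{\partial^2b_0}{\partial v^\mu\partial v^\nu}(x,0)+O(h^2).
\]
The first term is $\psi-i\epsilon(m/2+W)\psi+O(\epsilon^2)$. By (2) and (5),
\[
 b_0=\big(1-\tfrac1{12}R_{\mu\nu}v^\mu v^\nu\big)
 \big(\psi+v^\mu\nabla_\mu\psi+\tfrac12v^\mu v^\nu\nabla_\mu\nabla_\nu\psi\big)+O(|v|^3).
\]
Hence the second term is $-\frac{ih}2(\Box-R/6)\psi$. For $E_\epsilon^*$ the calculation is the same with the phases reversed, since $U_0(y,x)^{-1}=U_0(x,y)$. \done

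{\bf 2.2 A bound for all tensor powers.} For $k=1,2,\dots$, let $E_{\epsilon,k}$ be the operator (6) for the mass $km$ and the $k$th tensor power of the bundle, with the induced connection and potential. Its phase-factor is $V_\epsilon^{\otimes k}$. Keeping $h=\epsilon/m$, the kernel of $P_k=E_{\epsilon,k}^*E_{\epsilon,k}$ is
\[
 P_k(x,y)=\Big(\frac k{2\pi h}\Big)^d\int a(w,x)a(w,y)\,\Gamma(w)^{\otimes k}\,dw, \tag{9}
\]
where $\Gamma(w)=V_\epsilon(w,x)^{-1}V_\epsilon(w,y)$.

\stm{Lemma 2} For compact $K$ there are $C,\epsilon_K>0$ such that, for all $k\ge1$, $\epsilon\le\epsilon_K$ and $x,y\in K$,
\[
 |P_k(x,y)|\le C(k/h)^d\big(1+k\,r(x,y)/h\big)^{-d-3}. \tag{10}
\]
Here $|\cdot|$ is the operator norm on the fibres. Consequently $\|E_{\epsilon,k}1_K\|\le C_1$, with $C_1$ independent of $k$ and $\epsilon$.

\stm{Proof} Put $r=r(x,y)$. For $kr\le h$, (10) holds because $\Gamma$ is unitary. Otherwise write $\Gamma=e^{ir\ell/h}G$, with
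\[
 \ell(w)=\frac{\sigma(w,x)-\sigma(w,y)}r,\qquad G(w)=U_\epsilon(w,x)^{-1}U_\epsilon(w,y).
\]
The triples $(w,x,y)$ that occur in (9) lie in a compact set. The numerator of $\ell$ and the form $G^{-1}d_wG$ are smooth and vanish for $x=y$. Therefore $\ell$ and $r^{-1}G^{-1}d_wG$ are bounded with all their $w$-derivatives, uniformly in $x,y\in K$ and $\epsilon\le1$.

By (2), $r\,d_w\ell=g(\exp_w^{-1}y-\exp_w^{-1}x,\cdot)$. Since $\exp$ is Lipschitz on compact sets, $|d_w\ell|\ge c>0$. In the auxiliary metric, the vector field $X={\rm grad}\,\ell/|d\ell|^2$ thus has uniformly bounded derivatives, and $X\ell=1$. Put $Y=-ir^{-1}G^{-1}XG$. By Leibniz' rule,
\[
 X\Gamma^{\otimes k}=\frac{ikr}h\,\Gamma^{\otimes k}(1+hY_k),\qquad
 Y_k=\frac1k\sum_{j=1}^k1\otimes\cdots\otimes Y\otimes\cdots\otimes1,
\]
with $Y$ in the $j$th place. Being an average, $Y_k$ obeys the same bounds as $Y$. So for $h\sup|Y|\le\frac12$, all derivatives of $(1+hY_k)^{-1}$ are bounded independently of $k$. For a smooth matrix function $b$ supported where the integrand of (9) is, integration by parts gives
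\[
 \int\Gamma^{\otimes k}\,b\,dw=\frac{ih}{kr}\int\Gamma^{\otimes k}\,{\rm div}\big[(1+hY_k)^{-1}b\,X\big]\,dw .
\]
Applying this $d+3$ times proves (10). The last assertion follows from Schur's test applied to $1_KP_k1_K$. \done

{\bf 2.3 The norm of one step.} Define
\[
 \eta(K,\epsilon)=\sup_{0<\epsilon'\le\epsilon}\frac{\max(0,\|E_{\epsilon'}1_K\|-1)}{\epsilon'} . \tag{11}
\]
Then $F$, and every partial product in (7), has norm at most
\[
 \exp\big(\tau\,\eta(K,|\Pa|)\big). \tag{12}
\]

\stm{Lemma 3} For every compact $K$, $\eta(K,\epsilon)\to0$ as $\epsilon\to0$.

\medskip
The reason is that any gain of order $\epsilon$ in the norm comes from steps of non-zero length, and these are damped by (5). The argument is of the type of Melin's inequality [19]. It uses two standard facts [18, Chs.~4 and 13] about the semiclassical Weyl quantization ${\rm Op}$ of matrix symbols on $\mathbb R^d$. The remainders are in operator norm.

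(a) Let $p(x,y,\xi;h)$ be smooth down to $h=0$, with fixed compact support in $(x,y,\xi)$. The operator with kernel $(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}p\,d^d\xi$ equals ${\rm Op}(p_0+hp_1)+O(h^2)$. Here $p_0=p(x,x,\xi;0)$, and $p_1\in C_c^\infty$ is independent of $h$.

(b) The anti-Wick quantization of $q\in C_c^\infty$ has norm at most $\sup|q|$. It equals ${\rm Op}(q+\frac h4\partial^2q)+O(h^2)$, where $\partial^2$ is the Laplacian in $(x,\xi)$.

\stm{Proof of Lemma 3} Put $P=P_1$. Take a coordinate ball $O$ about a point $z$, with a unitary frame over it. For $x,y\in O$ make Kuranishi's substitution
\[
 \sigma(w,x)-\sigma(w,y)=(x-y)\cdot\xi,\qquad
 \xi=\int_0^1(\partial_2\sigma)\big(w,y+t(x-y)\big)\,dt ,
\]
where $\partial_2$ acts on the second argument. For $x=y=z$ the map $w\mapsto\xi$ is $-g(\exp_z^{-1}w,\cdot)$, a diffeomorphism onto its image. If $O$ is small, it remains so for all $x,y\in O$, on a fixed neighbourhood of the supports of the functions $a(\cdot,x)$.

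Let $O'$ be a smaller concentric ball. Choose $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$, and $\zeta=1$ exactly on $\overline{O'}$. Pass to Lebesgue measure by multiplying sections by $|\det g|^{1/4}$, and use $\xi$ as the variable in (9). Then $\zeta P\zeta$ takes the form in (a). For $x=y$ we have $\Gamma=1$ and, by (2), $d^d\xi=|\det g(x)|^{1/2}\Delta\,dw$. Hence
\[
 \zeta P\zeta={\rm Op}(p_0+hp_1)+O(h^2),\qquad
 p_0(x,\xi)=\zeta(x)^2\chi(w,x)^2 , \tag{13}
\]
where $w=\exp_x(-g^{-1}\xi)$. Thus $p_0$ is a scalar with $0\le p_0\le1$. By (5), it equals 1 only on the set $\Omega=\overline{O'}\times\{0\}$, and $\partial^2p_0=0$ on $\Omega$.

Next we show that $p_1=0$ on $\Omega$. Let $\psi$ be a test section supported in $O'$, with matrix Wigner function
\[
 \omega(x,\xi)=(2\pi)^{-d}\int e^{iv\cdot\xi}\,\psi(x-v/2)\,\psi(x+v/2)^\dagger\,d^dv .
\]
This is rapidly decreasing, independent of $h$, and zero for $x\notin O'$. For any symbol, $\langle\psi,{\rm Op}(q)\psi\rangle=\int{\rm tr}\,[q(x,h\xi)\omega(x,\xi)]\,d^dx\,d^d\xi$. Since $p_0(x,h\xi)=1+O(h^3|\xi|^3)$ for $x\in O'$, (13) gives
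\[
 \|E_\epsilon\psi\|^2=\|\psi\|^2+h\int\psi(x)^\dagger p_1(x,0)\psi(x)\,d^dx+O(h^2).
\]
By (8) and the symmetry of $H$, the left side is $\|\psi\|^2+O(h^2)$. The integral therefore vanishes for all such $\psi$. So $p_1(x,0)=0$ on $O'$, and by continuity on $\overline{O'}$.

By (b), $\zeta P\zeta$ differs by $O(h^2)$ from the anti-Wick quantization of $p_0+hq$, where $q=p_1-\frac14\partial^2p_0$. Hence
\[
 \|\zeta P\zeta\|\le\sup\,(p_0+h|q|)+O(h^2). \tag{14}
\]
Let $\delta>0$. As $q=0$ on $\Omega$, the maximum of $p_0$ on the compact set $\{|q|\ge\delta\}$ is less than 1. For small $h$ the supremum in (14) is therefore at most $1+h\delta$. This shows that $\|\zeta P\zeta\|\le1+o(h)$.

Finally, cover $K$ by finitely many balls $O_j'$, and take real $\beta_j\in C_c^\infty(O_j')$ with $\sum\beta_j^2=1$ on $K$. For $\psi$ supported in $K$ one has the localization identity (cf.~ref.~[20])
\begin{multline*}
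 \|E_\epsilon\psi\|^2=\sum_j\|E_\epsilon\beta_j\psi\|^2\\
 +\frac12\sum_j\iint\big(\beta_j(x)-\beta_j(y)\big)^2\,\psi(x)^\dagger P(x,y)\psi(y)\,dx\,dy. \tag{15}
\end{multline*}
The first sum is at most $(1+o(h))\|\psi\|^2$. The second is $O(h^2)\|\psi\|^2$, by (10) and Schur's test. \done

\sect{3. Physical Paths}

{\bf 3.1 The restricted sum.} Following ref.~[4], fix unitary maps $\kappa(x)$ from the fibres to $\mathbb C^n$. They need only be measurable in $x$. They identify sections with $\mathbb C^n$-valued functions, and the phase-factor of a path from $A$ to $B$ with the matrix $\hat V(\rho)=\kappa(B)V(\rho)\kappa(A)^{-1}$. Consider the condition
\[
 \hat V(\rho)\,\Phi=e^{i\theta}\Phi,\qquad \Phi\ne0 . \tag{16}
\]
For $\theta=0$ this is the gauge mechanical principle, eq.~(12) of ref.~[4], whose solutions are the physical paths. Other values of $\theta$ give the same principle with the final frame $\kappa(B)$ turned by a constant phase.

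Let $K$ be compact. Give the polygons with vertices $A=x_0,\dots,x_N=B$ in $K$ the positive weight
\[
 d\mu(\rho)=\prod_{j=1}^N\Big[\Big(\frac m{2\pi\epsilon_j}\Big)^{d/2}a(x_j,x_{j-1})\Big]\,dx_0\cdots dx_N . \tag{17}
\]
It contains neither the gauge field nor any phase. In flat space it is uniform, apart from the cut-off. Whenever physical paths are counted, $N$ is taken to be a multiple of 8, so that the factors $e^{i\pi s/4}$ in (7) cancel. Other values of $N$ only shift $\theta$.

Each path is to transmit the component of the initial vector that satisfies (16), and nothing else. Since (16) is one real condition on the path, the sum is defined as a density. Let $Q_\rho(I)$ be the spectral projection of $\hat V(\rho)$ for the eigenvalues $e^{i\theta'}$ with $\theta'\in I$. The sum over the physical paths is the operator $Z(\theta)$ given by
\[
 \langle\varphi,Z(\theta)\psi\rangle=\lim_{\delta\to0}\frac\pi\delta
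 \int\varphi(B)^\dagger\,Q_\rho([\theta-\delta,\theta+\delta])\,\psi(A)\,d\mu(\rho). \tag{18}
\]
For $n=1$ it counts the paths whose total phase is $\theta$ modulo $2\pi$.

{\bf 3.2 Evaluation of the sum.} For integers $k$, define $T_k$ by
\[
 \langle\varphi,T_k\psi\rangle=\int\varphi(B)^\dagger\,\hat V(\rho)^k\,\psi(A)\,d\mu(\rho). \tag{19}
\]
Then $T_1=F$, while $T_0$ is a background independent of $\phi_\mu$, $W$ and $\kappa$. Regard an operator $T$ as an $n\times n$ matrix of scalar operators, and define its conjugate by $(T^\sharp)_{ab}u=\overline{T_{ba}\bar u}$. This replaces the kernel $T(x,y)$ by $T(x,y)^\dagger$, so $T_{-k}=T_k^\sharp$.

\stm{Theorem 1} Let $K$ be compact and $\tau>0$. There is a constant $C$ such that, for all sufficiently fine partitions of $[0,\tau]$ and all $\theta$, the limit (18) exists and
\[
 \big\|Z(\theta)-T_0-e^{-i\theta}F-e^{i\theta}F^\sharp\big\|\le C\,2^{-dN/2}. \tag{20}
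\]
In particular, with $\theta_j=2\pi j/3$,
\[
 \Big\|\frac13\sum_{j=0}^2e^{i\theta_j}Z(\theta_j)-F\Big\|\le C\,2^{-dN/2}. \tag{21}
\]

\stm{Proof} For $n>1$ the power $\hat V^k$ is not a product over the steps of the path. We therefore express it through a representation of $U(n)$, which is such a product.

For a unitary representation $\varrho$ of $U(n)$, let $T_\varrho$ be given by (19) with $\varrho(\hat V)$ in place of $\hat V^k$. Direct sums of representations give direct sums of operators. For the $k$th tensor power, $T_\varrho=k^{-dN/2}F_k$, where $F_k$ is the product (7) formed from the $E_{\epsilon,k}$. The factor arises because (17) is normalized for the mass $m$, and $F_k$ for the mass $km$.

Now let $\varrho$ be right translation on the space ${\cal H}_k$ of homogeneous polynomials of degree $k$ in the entries of $V\in U(n)$, with the norm given by normalized Haar measure. Its dimension is $D_k\le(k+1)^{n^2}$. Since ${\cal H}_k$ is spanned by the matrix elements of $V^{\otimes k}$, each irreducible part of $\varrho$ occurs in that tensor power. Thus $\|T_\varrho\|\le k^{-dN/2}\|F_k\|$.

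Let $e\in{\cal H}_k$ represent evaluation at the identity. For an orthonormal basis $\{u_i\}$, the sum $\sum|u_i(V)|^2$ is constant by invariance and has integral $D_k$. Hence $\|e\|^2=D_k$. The functions $u_{ab}(V)=(V^k)_{ab}$ belong to ${\cal H}_k$, and
\[
 (V^k)_{ab}=\langle e,\varrho(V)u_{ab}\rangle,\qquad \sum_{a,b}\|u_{ab}\|^2=n .
\]
It follows that $\|(T_k)_{ab}\|\le D_k^{1/2}\|u_{ab}\|\,\|T_\varrho\|$. Summing the squares over $a$ and $b$ gives
\[
 \|T_{\pm k}\|\le n^{1/2}(k+1)^{n^2/2}\,k^{-dN/2}\,\|F_k\| . \tag{22}
\]

By Lemma 2, $\|F_k\|\le C_1^N$ for all $k$. Choose $k_0$ so that $C_1k^{-d/4}\le2^{-d/2}$ for $k>k_0$. For these $k$ the right side of (22) is at most $n^{1/2}(k+1)^{n^2/2}k^{-dN/4}\,2^{-dN/2}$. Since $N\ge\tau/|\Pa|$, we may assume that $dN/4\ge n^2/2+2$. The sum over $k>k_0$ is then $O(2^{-dN/2})$. For the finitely many $k\le k_0$, Lemma 3 and (12), applied to the tensor powers, give $\|F_k\|\le2$ on fine partitions. Altogether,
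\[
 \sum_{|k|\ge2}\|T_k\|\le C\,2^{-dN/2}.
\]

The complex measure $\nu(I)=\int\varphi(B)^\dagger Q_\rho(I)\psi(A)\,d\mu$ on the circle has the Fourier coefficients $\int e^{ik\theta}d\nu=\langle\varphi,T_k\psi\rangle$. They are absolutely summable, so $\nu$ has a continuous density. Hence the limit (18) exists, and
\[
 Z(\theta)=\sum_{k=-\infty}^\infty e^{-ik\theta}\,T_k .
\]
This proves (20). Since $\sum e^{i\theta_j}=\sum e^{2i\theta_j}=0$, (21) follows. \done

The wave-like behaviour, argued for qualitatively in refs.~[4,5], is therefore an exact property of the count. Once the background is removed, the physical paths carry Feynman's amplitude and its conjugate, and three counts separate the two. For $n=1$, $T_k$ is exactly $k^{-dN/2}$ times Feynman's sum for $k$ times the mass and charge. The error in (20) thus comes from the second harmonic.

\sect{4. Equation of Motion}

{\bf 4.1 Convergence.} If $H$ is essentially self-adjoint on the test sections, its closure is also denoted by $H$, and (1) is solved by $e^{-i\tau H}\psi$.

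\stm{Theorem 2} Let $H$ be essentially self-adjoint on the test sections. Given $\psi\in L^2$ and $\bar\tau,\delta>0$, there are a compact set $K_\delta$ and a constant $C_\delta$ such that
\[
 \|F(K,\Pa)\psi-e^{-i\tau H}\psi\|\le e^{\bar\tau\,\eta(K,|\Pa|)}\,\big(3\delta+C_\delta|\Pa|\big) \tag{23}
\]
for all closed $K\supset K_\delta$, all $\tau\le\bar\tau$, and all partitions of $[0,\tau]$ with $|\Pa|\le1$. Consequently, as the compact set $K$ increases to $\M$,
\[
 \lim_{K\uparrow\M}\ \limsup_{|\Pa|\to0}\ \|F(K,\Pa)\psi-e^{-i\tau H}\psi\|=0, \tag{24}
\]
uniformly for $\tau\le\bar\tau$.

\stm{Proof} First we construct a continuous, piecewise linear curve $u(t)$, in a finite-dimensional space of test sections, such that
\[
 \sup_{t\le\bar\tau}\|u(t)-e^{-itH}\psi\|\le\delta,\qquad
 \int_0^{\bar\tau}\|\dot u+iHu\|\,dt\le\delta . \tag{25}
\]
Take $\psi'$ in the domain of $H$ with $\|\psi-\psi'\|\le\delta/2$. The curve $e^{-itH}\psi'$ is continuously differentiable in $L^2$ and continuous in the graph norm. Its linear interpolants on fine grids converge to it uniformly in the graph norm, and their derivatives converge uniformly in $L^2$. Fix a grid for which (25) holds strictly. The finitely many values at the grid points can be approximated in the graph norm by test sections, since these form a core. This gives $u$.

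Let $K_\delta$ contain the supports of all the $u(t)$. The estimate (8) is uniform on bounded subsets of a finite-dimensional space, and $Hu(t)$ is Lipschitz in $t$. Therefore
\[
 \|E_\epsilon u(t)-u(t+\epsilon)\|\le C\epsilon^2+\int_t^{t+\epsilon}\|\dot u+iHu\|\,dt' .
\]
For $K\supset K_\delta$ we have $1_Ku=u$. The same bound, with the same $C$, therefore holds with $1_KE_\epsilon1_K$ in place of $E_\epsilon$. Summing over the steps and using (12),
\[
 \|Fu(0)-u(\tau)\|\le e^{\bar\tau\eta}\,(\delta+C\bar\tau|\Pa|).
\]
Also $\|F\psi-Fu(0)\|\le e^{\bar\tau\eta}\delta$ and $\|u(\tau)-e^{-i\tau H}\psi\|\le\delta$. This proves (23). By Lemma 3, the upper limit in (24) is at most $3\delta$ for every compact $K\supset K_\delta$. \done

The usual bound $1+C_K\epsilon$ on one step would leave a factor $e^{\bar\tau C_K}$ in (23), which might grow faster than $\delta$ decreases. Lemma 3 removes this factor, and with it the need for growth conditions. By (23), the two limits may also be taken together, provided that $K$ grows slowly enough for $\eta(K,|\Pa|)$ to stay bounded.

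Combining (21) and (24) gives the equation of motion directly from the physical paths. Under the hypothesis of Theorem 2, for each $\tau>0$,
\[
 \lim_{K\uparrow\M}\ \limsup_{|\Pa|\to0}\
 \Big\|\frac13\sum_{j=0}^2e^{i\theta_j}Z(\theta_j)\psi-e^{-i\tau H}\psi\Big\|=0 . \tag{26}
\]

A weaker statement holds without self-adjointness. Fix a compact $K$, and let $\psi_j$ be the result of $j$ steps in (7). These vectors are bounded, by (12). For a test section $\varphi$ supported in the interior of $K$, (8) gives
\[
 \langle\varphi,\psi_j-\psi_{j-1}\rangle=-i\epsilon_j\langle H\varphi,\psi_{j-1}\rangle+O(\epsilon_j^2).
\]
By the Arzel\`a-Ascoli argument, every sequence of partitions with $|\Pa|\to0$ has a subsequence along which the amplitudes converge weakly in the interior of $K$, at each time. Summing over $j$ shows that the limit satisfies (1) there as a distribution.

{\bf 4.2 Fields covered.} On a complete Riemannian manifold, $H$ is essentially self-adjoint for every gauge field if $W-R/12m$ is bounded below [21]. In Lorentzian signature the property is known for classes of static [22] and asymptotically flat [23] space-times, but it can fail [24]. The following criterion allows time-dependent non-Abelian fields without decay, and places no condition on the magnetic part. The method is that used for static fields in ref.~[22].

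\stm{Proposition} Let $\M=\mathbb R\times\Sigma$ and $g=dt^2-g_\Sigma$, with $g_\Sigma$ a complete Riemannian metric independent of $t$. Suppose that the electric field $f_{0j}$, its covariant divergence and $W-R/12m$ are bounded. Then $H$ is essentially self-adjoint on the test sections.

\stm{Proof} It suffices to treat $\Box=L-J$, where $J=-\nabla_t^2$ and $L=-g_\Sigma^{jl}\nabla_j\nabla_l$ are non-negative. Put $\Lambda=1+J+L$. Up to the constant this is the covariant Laplacian of the complete metric $dt^2+g_\Sigma$, so it is essentially self-adjoint on the test sections [21]. By Nelson's commutator theorem [25, Thm.~X.37], the same holds for $\Box$ if, for all test sections,
\[
 \|\Box\varphi\|\le C\|\Lambda\varphi\|,\qquad
 |{\rm Im}\langle\Box\varphi,\Lambda\varphi\rangle|\le C\langle\varphi,\Lambda\varphi\rangle .
\]
Integration by parts gives
\[
 \langle J\varphi,L\varphi\rangle=\langle\nabla_t\varphi,L\nabla_t\varphi\rangle+c,\qquad
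 c=\langle\nabla_t\varphi,[\nabla_t,L]\varphi\rangle ,
\]
and the first term is non-negative. Since $[\nabla_t,L]=ig_\Sigma^{jl}\big(2f_{0j}\nabla_l+(\nabla_lf_{0j})\big)$, the hypotheses give $|c|\le C\langle\varphi,\Lambda\varphi\rangle\le C\|\Lambda\varphi\|^2$. The two conditions now follow from
\[
 \|\Box\varphi\|^2=\|(J+L)\varphi\|^2-4\,{\rm Re}\langle J\varphi,L\varphi\rangle\le\|\Lambda\varphi\|^2+4|c|
\]
and ${\rm Im}\langle\Box\varphi,\Lambda\varphi\rangle=-2\,{\rm Im}\,c$. \done

For uniformly bounded fields the set $K$ can be dispensed with. Let $\M$ be Minkowski space, let $W=0$, and let $\chi$ depend only on $x-y$. Suppose that $f_{\mu\nu}$ and each of its covariant derivatives are bounded, as for sinusoidal plane waves or constant non-commuting potentials. In the radial gauge about $z$,
\[
 \phi_\nu(z+v)=\int_0^1t\,v^\mu f_{\mu\nu}(z+tv)\,dt .
\]
By induction on the order, each derivative of this potential is bounded on a ball of fixed radius, uniformly in $z$. The construction is gauge covariant, so the constants in (10) and (14) are uniform in $z$. Using a periodic partition of unity in (15) gives $\|E_\epsilon\|\le1+C\epsilon$ for small $\epsilon$. By the Proposition and (23), $F(\M,\Pa)\psi\to e^{-i\tau H}\psi$ as $|\Pa|\to0$.

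A smooth bounded potential $W_1$ that is not Hermitian may also be added to $H$ in Theorem 2. One replaces $E_\epsilon$ by $E_\epsilon e^{-i\epsilon W_1}$, and the proof is unchanged apart from a factor $e^{\bar\tau\sup|W_1|}$ in (23). Taking $W_1$ to be the Pauli term covers the squared Dirac equation in the fields just described.

{\bf 4.3 The need for a cut-off.} Eq.~(28) of ref.~[4] corresponds to (6) with $\chi=1$, iterated over the whole of Minkowski space. This product can diverge. Take null coordinates and an Abelian potential,
\[
 ds^2=2\,du\,dv-dx^2-dy^2,\qquad \phi_\mu dx^\mu=x^2\,du .
\]
The gauge phase of a straight step is $(u-u')(x^2+xx'+x'^2)/3$. On the Fourier component $e^{i\lambda v}$, the integration over $v'$ sets $u-u'=-\lambda h$. The step then consists of a translation in $u$, a free propagation in $y$, and an operator in $x$ whose kernel is, up to a constant phase,
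\[
 (2\pi h)^{-1/2}\exp\Big[\frac{i(x-x')^2}{2h}-\frac{i\lambda h}3(x^2+xx'+x'^2)\Big].
\]
The coefficient of $xx'$ in the phase is $-(1+\lambda h^2/3)/h$. By Plancherel's theorem, this operator is $|1+\lambda h^2/3|^{-1/2}$ times a unitary one. With $\tilde\psi$ the Fourier transform in $v$, the squared norm after $N$ equal steps is
\[
 \int|1+\lambda h^2/3|^{-N}\,\|\tilde\psi(\lambda)\|^2\,d\lambda . \tag{27}
\]
For a Gaussian $\psi$ this is infinite for every $N\ge1$ and every $h>0$.

Theorem 2 nevertheless applies to this field. On each Fourier component, $\Box$ is the quadratic Hamiltonian $2i\lambda\partial_u+2\lambda x^2-\partial_x^2-\partial_y^2$. The resulting unitary group preserves the Schwartz functions with compact support in $\lambda$, so they form a core for its generator [25, Thm.~VIII.10]. They are limits of test functions in the graph norm, and hence $H$ is essentially self-adjoint.

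{\bf 4.4 The Klein-Gordon equation.} The parameter $\tau$ is eliminated by integration, as in ref.~[3]. Let $W=0$ and $\gamma>0$. By the spectral theorem, the limit in (26) yields
\[
 \Psi=\frac i{2m}\int_0^\infty e^{-\gamma\tau}e^{-i\tau H}\psi\,d\tau,\qquad
 \Big(-\Pi_\mu\Pi^\mu+m^2-\frac R6-2im\gamma\Big)\Psi=\psi . \tag{28}
\]
The physical paths thus determine the Klein-Gordon Green's operator for the single mass $m$, with Feynman's imaginary part.

In ref.~[4], segments of physical paths are also summed, and the amplitude is taken to have period $2\pi/m$ in $\tau$. This selects the spectral values $H\in m\mathbb Z$, and so gives the squared masses $(2k+1)m^2$, negative ones included. The sum (18) imposes no such periodicity. For a free particle in Minkowski space, $H$ is multiplication by $(m^2-p_\mu p^\mu)/2m$, whose level sets have measure zero. No non-zero limit in (26) is then periodic. With the present definition of the sum, the additional masses do not arise.

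\sect{5. Concluding Remarks}

The passage from the gauge mechanical principle to the generalized Schr\"odinger equation has been made exact. Counting the physical paths reproduces Feynman's sum with an error exponentially small in the number of steps. That sum converges whenever $H$ is essentially self-adjoint. Both results hold in any signature, on non-compact curved manifolds, and for non-Abelian fields on arbitrary bundles.

The results have definite limits. The fields are assumed smooth, and Theorem 2 gives strong convergence without a rate, whereas refs.~[7,12] give rates under their narrower hypotheses. Some cut-off is unavoidable in the present generality, by (27). The definition (18) is one precise reading of the sum proposed in ref.~[4]. It yields amplitudes only after the background $T_0$ has been cancelled, and the rule that probabilities are their squared norms remains a postulate. When $H$ is not essentially self-adjoint, the weak limits of the sum still satisfy (1). Whether the sum then selects a unique solution is left open.

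\sect{References}
\begin{enumerate}
\item H. Weyl, {\em Ann. Phys.} (Leipzig) {\bf 59}, 101 (1919); F. London, {\em Z. Phys.} {\bf 42}, 375 (1927).
\item R. P. Feynman, {\em Rev. Mod. Phys.} {\bf 20}, 367 (1948).
\item V. Fock, {\em Phys. Z. Sowjetunion} {\bf 12}, 404 (1937); E. C. G. St\"uckelberg, {\em Helv. Phys. Acta} {\bf 14}, 322 (1941); R. P. Feynman, {\em Phys. Rev.} {\bf 80}, 440 (1950).
\item S. R. Vatsya, {\em Mechanics of a Particle in a Gauge Field}, arXiv:gr-qc/9412004 (1994). For the Abelian case, {\em Can. J. Phys.} {\bf 67}, 634 (1989).
\item S. R. Vatsya, {\em Chaos, Solitons \& Fractals} {\bf 10}, 1391 (1999); arXiv:quant-ph/0404166 (2004); arXiv:1405.7693 (2014).
\item E. Nelson, {\em J. Math. Phys.} {\bf 5}, 332 (1964).
\item D. Fujiwara, {\em J. Analyse Math.} {\bf 35}, 41 (1979); {\em Duke Math. J.} {\bf 47}, 559 (1980).
\item K. Yajima, {\em J. Analyse Math.} {\bf 56}, 29 (1991).
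\item W. Ichinose, {\em Commun. Math. Phys.} {\bf 189}, 17 (1997); arXiv:1901.05677 (2019).
\item B. S. DeWitt, {\em Rev. Mod. Phys.} {\bf 29}, 377 (1957); {\em Dynamical Theory of Groups and Fields}. Gordon and Breach, New York. 1965.
\item Y. Miyanishi, arXiv:1512.06407 (2015).
\item S. Fukushima, {\em Time-slicing approximation of Feynman path integrals on compact manifolds}, arXiv:2009.13281 (2020).
\item N. Drago, S. Mazzucchi and V. Moretti, arXiv:2307.03282 (2023).
\item N. Drago, S. Mazzucchi and A. Pinamonti, arXiv:2503.18481 (2025).
\item L. Andersson and B. K. Driver, {\em J. Funct. Anal.} {\bf 165}, 430 (1999); C. B\"ar and F. Pf\"affle, {\em J. Reine Angew. Math.} {\bf 625}, 29 (2008).
\item P. R. Chernoff, {\em J. Funct. Anal.} {\bf 2}, 238 (1968).
\item T. Padmanabhan, arXiv:1908.10872 (2019).
\item M. Zworski, {\em Semiclassical Analysis}. American Mathematical Society, Providence. 2012.
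\item A. Melin, {\em Ark. Mat.} {\bf 9}, 117 (1971).
\item H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, {\em Schr\"odinger Operators}. Springer, Berlin. 1987. Sec.~3.1.
\item M. Braverman, O. Milatovic and M. Shubin, {\em Russian Math. Surveys} {\bf 57}, 641 (2002).
\item J. Derezi\'nski and D. Siemssen, arXiv:1608.06441 (2016).
\item A. Vasy, {\em J. Spectr. Theory} {\bf 10}, 439 (2020); S. Nakamura and K. Taira, {\em Ann. H. Lebesgue} {\bf 4}, 1035 (2021).
\item W. Kami\'nski, arXiv:1904.03691 (2019).
\item M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics}, Vols.~I and II. Academic Press, New York. 1972, 1975.
\end{enumerate}
\end{document}
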